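\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{propo}{Proposition}
\newtheorem{Lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma_\gamma}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Wronskians and the integrality of hypergeometric mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

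\begin{abstract}
Using an elementary divisibility property of Wronskians, we give a short proof of the criterion of Delaygue, Rivoal and Roques for the integrality of hypergeometric mirror maps, and of the $p$-adic congruences behind it. We treat every prime, with the same rescaling constant, the same algebras of coefficients and the same roots as in their work. An induction of a few lines replaces Dwork's formal congruences theorem and its generalizations. We also correct a normalization in the statement of the criterion.
\end{abstract}

\maketitle

\section{Introduction}

If a differential equation has solutions $F(z)$ and $G(z)+\log(z)F(z)$ at the origin, with $F(0)=1$ and $G(0)=0$, then $q(z)=z\exp\big(G(z)/F(z)\big)$ is called its canonical coordinate, and the inverse series of $q$ is called its mirror map. For the quintic threefolds studied by Candelas et al. \cite{Candelas}, one has $F(z)=\sum_{n\geq 0}(5n)!\,n!^{-5}z^n$, and Lian and Yau \cite{LianYau} showed that $q$ has integer coefficients. Larger and larger classes of hypergeometric equations were then handled by Zudilin \cite{Zudilin}, Krattenthaler and Rivoal \cite{KR1}, Delaygue \cite{Delaygue} and Roques \cite{Roques}. Finally, Delaygue, Rivoal and Roques \cite{DRR} obtained a criterion for arbitrary rational parameters. These works rest on the formal congruences of Dwork \cite{cycles,Dwork} or on extensions of them. The purpose of this article is to prove the main results of \cite{DRR} without this machinery.

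\medskip

Throughout, $\ba=(\alpha_1,\dots,\alpha_r)$ and $\bb=(\beta_1,\dots,\beta_s)$ are tuples of elements of $\Q\setminus\Z_{\leq 0}$, not both empty, and we assume that
\begin{equation}\label{irr}
\alpha_i-\beta_j\notin\Z\quad\text{for all $i$ and $j$.}
\end{equation}
This is the condition for the associated hypergeometric operator to be irreducible. The letter $\gamma$ runs through the $r+s$ parameters, counted with multiplicity, and we put $\sg=1$ for those of $\ba$ and $\sg=-1$ for those of $\bb$. For $n\in\N=\{0,1,\dots\}$, let $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$ and
$$
\cQ(n):=\prod_\gamma(\gamma)_n^{\sg},\qquad \cH(n):=\sum_\gamma\sg\sum_{k=0}^{n-1}\frac{1}{\gamma+k}.
$$
The series we are concerned with are
$$
F(z):=\sum_{n\geq 0}\cQ(n)z^n,\qquad G(z):=\sum_{n\geq 1}\cQ(n)\cH(n)z^n,\qquad q(z):=z\exp\frac{G(z)}{F(z)}.
$$
A series $f\in\Q[[z]]$ is called \emph{$N$-integral} when $f(\zeta z)\in\Z[[z]]$ for some $\zeta\in\Q^\times$.

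Let $d(\gamma)$ be the denominator of $\gamma$, let $d$ be the least common multiple of the $d(\gamma)$, and let $\Omega$ be the set of the $t\in\{1,\dots,d\}$ prime to $d$. The representative in $(0,1]$ of a real number $x$ modulo $\Z$ is denoted by $\fr{x}$. For $t\in\Omega$, replacing each $\gamma$ by $\fr{t\gamma}$ in the above definitions gives $\cQ_t$, $\cH_t$, $F_t$, $G_t$ and $q_t$. Following Christol, we order $\R$ by declaring that $x\preceq y$ when either $\fr{x}<\fr{y}$, or $\fr{x}=\fr{y}$ and $x\geq y$, and we put
$$
\xi(t,x):=\sum_{t\gamma\preceq x}\sg\qquad(t\in\Omega,\ x\in\R).
$$

\begin{theoA}[Christol \cite{Christol}, in the form given in \cite{DRR}]
The series $F$ is $N$-integral exactly when $\xi$ is nonnegative on $\Omega\times\R$.
\end{theoA}

For $q$, the relevant condition is the following one, denoted by $H_{\ba,\bb}$ in \cite{DRR}.
\begin{quote}
$(H)$\quad If $t\in\Omega$ and $x\in\R$ satisfy $t\gamma\preceq x\prec t$ for at least one parameter $\gamma$, then $\xi(t,x)\geq 1$.
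\end{quote}
As usual, the exponential is removed by means of a classical lemma (see \cite[Chap.~IV, Sec.~2]{Koblitz} and \cite[Lemma 5]{Zudilin}).

\begin{Lemma}[Dieudonn\'e, Dwork]\label{DD}
Let $p$ be a prime and $f\in z\Q[[z]]$. The series $\exp f$ has its coefficients in $\Z_p$ if and only if $f(z^p)-pf(z)$ has its coefficients in $p\Z_p$.
\end{Lemma}

\subsection{Additional notations}

The following objects come from \cite{DRR}.

$\bullet$ Given a prime $p$, we put $\lambda_p:=\sum_{\gamma\in\Z_p}\sg$ and we factor $d=p^\nu D$ with $p\nmid D$. For $t\in\Omega$, the element $t'\in\Omega$ is determined by $t'\equiv t\bmod p^\nu$ and $pt'\equiv t\bmod D$.

$\bullet$ For $b\in(\Z/D\Z)^\times$, let $\Omega_b:=\{t\in\Omega:t\equiv b\bmod D\}$. The algebra $\cA_b$ consists of the maps $f:\Omega_b\to\Z_p$ such that, for every $m\geq 1$,
$$
t_1\equiv t_2\bmod p^m\ \Longrightarrow\ f(t_1)\equiv f(t_2)\bmod p^m.
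$$
Requiring only $f(t_1)\equiv f(t_2)\bmod p^{m-1}$ defines a larger algebra $\cA_b^\ast$.

$\bullet$ When $F_1$ is $N$-integral, the $\zeta\in\Q$ such that $F_1(\zeta z)\in\Z[[z]]$ are the integer multiples of a positive rational number $C$. By Theorem A, this applies as soon as $F$ is $N$-integral, since passing from $\gamma$ to $\fr{\gamma}$ creates no new value of $\xi$. We make no other use of Theorem~A.

$\bullet$ Let $\mathfrak{m}$ be the number of parameters such that $4\mid d(\gamma)$. We put $\iota:=1$ if $\mathfrak{m}$ is odd and $\bb\notin\Z^s$, and $\iota:=0$ otherwise. Then $C':=2^\iota C$, $d':=2^\iota d\prod_{p\mid d}p^{-1}$ and
$$
\mathfrak{n}:=d\prod_{p\mid d}p^{-2-\lfloor\lambda_p/(p-1)\rfloor}\ \text{ if $\bb\in\Z^s$,}\qquad
\mathfrak{n}:=d'\prod_{p\mid d',\ p-1\mid\lambda_p}p^{-1}\ \text{ if $\bb\notin\Z^s$.}
$$

\subsection{Statements of the main results}

The two statements below are Theorems 2 and 3 of \cite{DRR}. All our references to that work follow its arXiv version.

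\begin{theo}[Delaygue, Rivoal, Roques]\label{cong}
Suppose that $r=s$ and that $(H)$ holds. Let $p$ be any prime, let $b\in(\Z/D\Z)^\times$, and define functions $R_{k,b}$ on $\Omega_b$ by
\begin{equation}\label{defR}
\frac{G_{t'}}{F_{t'}}(C'z^p)-p\frac{G_t}{F_t}(C'z)=p\sum_{k\geq 0}R_{k,b}(t)z^k.
\end{equation}
These functions belong to $\cA_b^\ast$. When $p\mid d$, they even belong
\begin{itemize}
\item to $p^{-1-\lfloor\lambda_p/(p-1)\rfloor}\cA_b$ if $\bb\in\Z^r$;
\item to $\cA_b$ if $\bb\notin\Z^r$ and either $p-1\nmid\lambda_p$, or $p=2$ and $\mathfrak{m}$ is odd.
\end{itemize}
\end{theo}

\begin{theo}[Delaygue, Rivoal, Roques]\label{crit}
Suppose that $F$ is $N$-integral.
\begin{enumerate}
\item For each $t\in\Omega$, every Taylor coefficient of $q_t(z)/z$ is positive.
\item The three conditions below are equivalent:
\begin{itemize}
\item[$(i)$] $q$ is $N$-integral;
\item[$(ii)$] $(C'z)^{-1}q(C'z)\in\Z[[z]]$;
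\item[$(iii)$] $r=s$, $(H)$ holds, and $q=q_t$ for every $t\in\Omega$.
\end{itemize}
They imply that either $\ba=(1/2)$ and $\bb=(1)$, or at least two entries of $\bb$ are integers.
\item Let $S:=\sum_{t\in\Omega}G_t/F_t$. If $r=s$ and $(H)$ holds, then $\exp\big(S(C'z)/\mathfrak{n}\big)\in\Z[[z]]$. In particular, $\exp S$ is $N$-integral.
\end{enumerate}
\end{theo}

The factor $(C'z)^{-1}$ in $(ii)$ is absent from \cite[Theorem 3]{DRR}. We show in Section \ref{normal} that it is needed and that nothing is lost by inserting it.

\subsection{Structure of the paper}

Section \ref{comments} describes the method and its relation to earlier work. Section \ref{val} collects the valuations that we need. The property of Wronskians on which everything rests is Proposition \ref{wr}, in Section \ref{secW}, and Theorem \ref{cong} is deduced from it in Section \ref{secCong}. Assertions $(1)$, $(3)$ and $(2)$ of Theorem \ref{crit} are proved, in this order, in Sections \ref{secPos}, \ref{secRoot} and \ref{secCrit}.

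\section{Comments on the proof and comparison with previous ones}\label{comments}

\subsection{Comments on the proof}

As in the method of Frobenius, we regard $F+\eps G$, where $\eps^2=0$, as a single hypergeometric series with parameters $\gamma+\eps$. Let $T_a$ be the operator which extracts the terms of index $pn+a$ from a sequence and changes $\eps$ into $p\eps$. Condition $(H)$ implies that, on a suitable module of hypergeometric sequences, all the $T_a$ take their values in one line modulo $p$. An alternating form therefore gains a factor $p$ when they are applied. For the Wronskian, this gain exactly compensates the factor $p$ lost through $\eps\mapsto p\eps$, so that Wronskians are integral by induction on the degree. The left-hand side of \eqref{defR} is, up to a unit, a sum of such Wronskians.

\subsection{Comparison with previous proofs}

\subsubsection{The proof of Delaygue, Rivoal and Roques}

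In \cite{DRR}, the coefficients of \eqref{defR} are first transformed by congruences for harmonic sums and by a combinatorial identity of Dwork. The resulting sums over blocks of length $p^\ell$ are estimated with a generalization of Dwork's formal congruences \cite[Theorem 4]{DRR}. Proving that tool and checking its hypotheses takes up most of \cite[Sections 5 and 6]{DRR}. None of these steps occurs here; in particular we neither use nor reprove \cite[Theorem 4]{DRR}. We also do without \cite[Theorem 4.1]{Dwork}, which is invoked in \cite{DRR} to prove that $(i)$ implies $q=q_t$.

The following ideas are borrowed, although we prove all that we use.

$\bullet$ Averaging step functions over $\Omega_b$ when $p\mid d$ is the idea of \cite[Proposition 5]{DRR}. Lemma~\ref{count} replaces the computation with $p$-adic digits made there by a count of residue classes.

$\bullet$ Lemma \ref{frob} is a variant of Dwork's factorization of Pochhammer symbols \cite[Lemma~1]{cycles} and of its extension in \cite[Section 6]{DRR}.

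$\bullet$ Positivity is derived from log-convexity, as in \cite{KR2} and \cite[Section 7]{DRR}, by an induction modelled on that of Kaluza \cite{Kaluza}.

$\bullet$ The coefficients examined to obtain $(H)$ and $r=s$ are those of \cite[Section 9.1]{DRR}. We add the observation that the ones used for $r=s$ also give $q=q_t$.

\subsubsection{Other approaches}

That a Cartier operator has small rank modulo $p$ is the basic mechanism of Dwork's unit root theory, of which Beukers and Vlasenko \cite{BV1} gave an elementary account for Laurent polynomials. For operators with maximal unipotent monodromy, Beukers and Vlasenko \cite{BV2} and Vargas-Montoya \cite{VM} obtain the $p$-integrality of $q$ from a Frobenius structure at $p$, which has to be supplied separately. Adolphson and Sperber let a Frobenius operator act on families of hypergeometric series to prove their integrality \cite{AS1}, and they give an elementary treatment of a class of mirror maps for which $F=1$ \cite{AS2}. For certain factorial ratios and odd $p$, Pineda Montoya \cite{PM} uses multipliers similar to those of Lemma \ref{frob}, first derivatives included, to prove supercongruences; the integrality of the canonical coordinates is an input of his proof. We know of no proof of Theorems \ref{cong} and \ref{crit} in full generality other than that of \cite{DRR}, and we have not met Proposition \ref{wr} in the literature.

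\subsection{A corrected normalization}\label{normal}

Condition $(ii)$ is printed in \cite{DRR} as $q(C'z)\in\Z[[z]]$. When $C'$ is an integer, this follows from our $(ii)$ and implies $(i)$, so Theorem \ref{crit} contains the printed equivalence. When $C'$ is not an integer, the printed condition fails at its first coefficient, whereas $(i)$ may hold. Take for instance
$$
\ba=(1/3,1/3,2/3,2/3)\quad\text{and}\quad\bb=(1/2,1,1,1).
$$
For $t\in\Omega=\{1,5\}$, we have $q_t=q$, and the values of $\xi(t,\cdot)$ involved in $(H)$ are $2$, $1$ and $3$. Thus $(iii)$ holds. However, formula \eqref{C} below gives $C'=729/4$. What is actually established in \cite[Section 9.2]{DRR} is our version of $(ii)$.

\section{Valuations of hypergeometric sequences}\label{val}

In this section and in Section \ref{secCong}, we assume that $r=s$ and that $(H)$ holds. We fix a prime $p$ and write $\lambda=\lambda_p$. For $b\in(\Z/D\Z)^\times$, we put $b^{(\ell)}:=p^{-\ell}b$ and $b':=b^{(1)}$.

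\subsection{The algebras $\cA$ and $\cA^\ast$}

Reduction modulo $p^\nu$ identifies every $\Omega_b$ with $(\Z/p^\nu\Z)^\times$. In this way all the $\cA_b$ become one algebra $\cA$, all the $\cA_b^\ast$ become one algebra $\cA^\ast$, and $t\in\Omega_b$ is identified with $t'\in\Omega_{b'}$.

\begin{Lemma}\label{alg}
\begin{enumerate}
\item We have $p\cA^\ast\subset\cA\subset\cA^\ast$. In both algebras, the maps with values in $\Z_p^\times$ are invertible. An element of $\cA$ with values in $1+p\Z_p$ lies in $1+p\cA^\ast$.
\item If $\gamma\notin\Z_p$, then the map $\kappa_{b,\gamma}:t\in\Omega_b\mapsto d(\gamma)\fr{t\gamma}$ lies in $\cA^\times$, and its values modulo $p$ do not depend on $b$.
\item If $\nu\geq 1$ and $f\in\cA$, then the sum of the values of $f$ lies in $p^{\nu-1}\Z_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion $(1)$ is immediate from the definitions. For $(2)$, let $e=v_p(d(\gamma))\geq 1$. On $\Omega_b$, the integer $\kappa_{b,\gamma}(t)$ depends only on $t\bmod p^e$, and it is congruent modulo $p^e$ to $t$ times the numerator of $\gamma$. This gives $(2)$. For $(3)$, view $f$ as a function on the integers prime to $p$, and let $\Sigma_m$ be the sum of its values on those between $0$ and $p^m$. Then $\Sigma_{m+1}\equiv p\Sigma_m\bmod p^m$, whence $\Sigma_m\in p^{m-1}\Z_p$ by induction on $m\geq 1$.
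\end{proof}

\subsection{Averages of Landau functions}

For $t\in\Omega$ and real $y\geq 0$, we put
$$
X_t(\gamma,y):=(t\gamma+\Z)\cap(0,y]\quad\text{and}\quad\Delta_t(y):=\sum_\gamma\sg\,\#X_t(\gamma,y).
$$
If $\gamma\in\Z_p$, the set $X_t(\gamma,y)$ is the same for all $t\in\Omega_b$, and we denote it by $X_b(\gamma,y)$. As $r=s$, the function $\Delta_t$ has period $1$. For $x\in[0,1)$, we have
\begin{equation}\label{H}
\Delta_t(x)\geq 1\ \text{ if some $X_t(\gamma,x)$ is nonempty,}\qquad\Delta_t(x)=0\ \text{ otherwise.}
\end{equation}
Indeed, if $x>0$ and $M$ is a large integer, then $x-M\prec t$, and $t\gamma\preceq x-M$ is equivalent to $\fr{t\gamma}\leq x$. Hence $\Delta_t(x)=\xi(t,x-M)$ and $(H)$ applies.

Let $\overline{\Delta}_b$ be the mean of the $\Delta_t$ over $t\in\Omega_b$, and let
$$
V_b(y):=\sum_{\ell\geq 1}\overline{\Delta}_{b^{(\ell)}}(y/p^\ell).
$$
The $\Delta_t$ are nonnegative, bounded, and zero on $[0,1/d)$. Therefore $V_b\geq 0$, $V_b(y)=O(\log y)$ as $y\to\infty$, and
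\begin{equation}\label{Vrec}
V_b(py)=\overline{\Delta}_{b'}(y)+V_{b'}(y).
\end{equation}
Separating the parameters, we have $V_b=\sum_\gamma\sg N_{b,\gamma}$, where
$$
N_{b,\gamma}(y):=\sum_{\ell\geq 1}\frac{1}{\varphi(p^\nu)}\sum_{t\in\Omega_{b^{(\ell)}}}\#X_t(\gamma,y/p^\ell)
$$
and $\varphi$ is Euler's function.

\begin{Lemma}\label{count}
If $\gamma\in\Z_p$, then
\begin{equation}\label{mult}
X_b(\gamma,y)\cap p^\ell\Z_p=p^\ell X_{b^{(\ell)}}(\gamma,y/p^\ell)\qquad(\ell\geq 0),
\end{equation}
so that $N_{b,\gamma}(y)=\sum_{u\in X_b(\gamma,y)}v_p(u)$. If $\gamma\notin\Z_p$, then $N_{b,\gamma}(y+1)=N_{b,\gamma}(y)+\frac{1}{p-1}$.
\end{Lemma}

\begin{proof}
Since $D\gamma\in\Z[1/p]$, the coset $Y:=b\gamma+\Z[1/p]$ is well defined, and $t\gamma+\Z[1/p]=p^{-\ell}Y$ for all $t\in\Omega_{b^{(\ell)}}$. Moreover, the natural map $(p^{-\ell}Y)/\Z\to\Q_p/\Z_p$ is a bijection. If $\gamma\in\Z_p$, it follows that $t\gamma+\Z=p^{-\ell}Y\cap\Z_p$, so both sides of \eqref{mult} equal $Y\cap p^\ell\Z_p\cap(0,y]$.

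Now let $v_p(\gamma)=-e<0$. The elements of valuation $-e$ in $p^{-\ell}Y$ form $\varphi(p^e)$ classes modulo $\Z$, and $t\gamma$ falls equally often in each of them as $t$ runs through $\Omega_{b^{(\ell)}}$. The $\ell$-th term of $N_{b,\gamma}(y)$ is thus $\#\{u\in Y\cap(0,y]:v_p(u)=\ell-e\}/\varphi(p^e)$, and
$$
N_{b,\gamma}(y)=\frac{\#\{u\in Y\cap(0,y]:v_p(u)\geq 1-e\}}{\varphi(p^e)}.
$$
The elements of valuation at least $1-e$ in $Y$ form $p^{e-1}$ classes modulo $\Z$, which gives the result.
\end{proof}

For $x\in[0,1)$, put $h_b(x):=\sum_{\gamma\notin\Z_p}\sg N_{b,\gamma}(x)$; in particular $h_b(0)=0$. Since $\sum_{\gamma\notin\Z_p}\sg=-\lambda$, Lemma \ref{count} gives, for $n\in\N$,
\begin{equation}\label{vsum}
\sum_{\gamma\in\Z_p}\sg\sum_{u\in X_b(\gamma,n+x)}v_p(u)=V_b(n+x)+\frac{\lambda n}{p-1}-h_b(x).
\end{equation}
Taking $x=0$, we find for $t\in\Omega_b$ that
$$
v_p\big(\cQ_t(n)\big)=V_b(n)+n\Big(\frac{\lambda}{p-1}-\sum_\gamma\sg v_p\big(d(\gamma)\big)\Big).
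$$
Because $0\leq V_b(n)=O(\log n)$, the series $F_t(\zeta z)$ lies in $\Z_p[[z]]$ if and only if $v_p(\zeta)\geq\sum_\gamma\sg v_p(d(\gamma))-\lambda/(p-1)$. As $p$ is arbitrary, $F_1$ is $N$-integral, all the $F_t(Cz)$ lie in $\Z[[z]]$, and we recover the formula of \cite[Theorem 1]{DRR}:
\begin{equation}\label{C}
C=\prod_\gamma d(\gamma)^{\sg}\prod_{p\mid d}p^{-\lfloor\lambda_p/(p-1)\rfloor}.
\end{equation}

\subsection{The sequences $P_{b,x}$}

Denoting the fractional part by $\{\cdot\}$, we put
$$
c:=C'\prod_{\gamma\notin\Z_p}d(\gamma)^{-\sg}\quad\text{and}\quad\eta:=v_p(c)+\frac{\lambda}{p-1}=\Big\{\frac{\lambda}{p-1}\Big\}+\iota\,v_p(2),
$$
where the last equality comes from \eqref{C}. Note that $\eta=0$ if $p\nmid d$. Let $\eps^2=0$. For $x\in[0,1)$ and $n\in\N$, we define an element of $\cA[1/p][\eps]$ by
\begin{equation}\label{defP}
P_{b,x}(n):=c^n\prod_{\gamma\in\Z_p}\ \prod_{u\in X_b(\gamma,n+x)}(u+\eps)^{\sg}\prod_{\gamma\notin\Z_p}\ \prod_{k=0}^{n-1}\big(\kappa_{b,\gamma}+d(\gamma)(k+\eps)\big)^{\sg}.
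\end{equation}
The factors with $\gamma\notin\Z_p$ lie in the multiplicative group $\cA^\times+p\cA\eps$. As functions of $t\in\Omega_b$, we have
\begin{equation}\label{gen}
\sum_{n\geq 0}P_{b,0}(n)z^n=F_t(C'z)+\eps\,G_t(C'z).
\end{equation}

\begin{Lemma}\label{size}
Let $y=n+x$, and let $j$ be the number of $\ell\geq 1$ such that $p^\ell\leq y$. Then $m:=V_b(y)+\eta n-h_b(x)$ is an integer, and
$$
P_{b,x}(n)\in p^m\cA^\times+p^{m-k}\cA\eps
$$
for some integer $k\leq V_b(y)+j$. If $\bb\in\Z^r$, $x=0$ and $n\geq 1$, we even have $k\leq V_b(n)+j+\frac{\lambda}{p-1}$.
\end{Lemma}

\begin{proof}
Let $k$ be the largest valuation of a number $u$ occurring in \eqref{defP}, with $k=0$ if there is none. By \eqref{vsum}, only the bounds on $k$ need a proof. If $k>j$, let $\gamma_0\in\Z_p$ be a parameter for which this largest valuation is reached. For $j<\ell\leq k$, we have $y/p^\ell<1$, and $X_{b^{(\ell)}}(\gamma_0,y/p^\ell)$ is nonempty by \eqref{mult}. Hence $\overline{\Delta}_{b^{(\ell)}}(y/p^\ell)\geq 1$ by \eqref{H}. This proves that $V_b(y)\geq k-j$, which is trivial if $k\leq j$.

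Under the additional assumptions, $V_b(n)=\sum_{i}\big(N_{b,\alpha_i}(n)-v_p(n!)\big)$. Each of the $-\lambda$ terms with $\alpha_i\notin\Z_p$ equals $\frac{n}{p-1}-v_p(n!)\geq\frac{1}{p-1}$. A term with $\alpha_i\in\Z_p$ is the sum over $\ell\geq 1$ of the nonnegative integers $\#X_{b^{(\ell)}}(\alpha_i,n/p^\ell)-\lfloor n/p^\ell\rfloor$. If $k>j$, then $\gamma_0$ is not an integer, so it is one of the $\alpha_i$, and its term is at least $k-j$ by the above. Thus $V_b(n)\geq k-j-\frac{\lambda}{p-1}$ in all cases.
\end{proof}

\section{Wronskians}\label{secW}

Let $\cK$ be a commutative ring in which $p$ is not a zero divisor. In this section, a \emph{sequence} is a map $f=f_0+\eps f_1$ from $\N$ to $\cK[1/p][\eps]$. Sequences form a $\cK$-algebra under pointwise operations. For $a\in\{0,\dots,p-1\}$, we define an endomorphism $T_a$ of this algebra by
$$
(T_af)(n):=f_0(pn+a)+p\eps f_1(pn+a).
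$$
The \emph{Wronskian} of two sequences is the power series
$$
W(f,g):=\sum_{m,n\geq 0}\big(f_0(m)g_1(n)-f_1(m)g_0(n)\big)z^{m+n}.
$$
It is $\cK$-bilinear, and $W(f,f)=0$. Sorting $m$ and $n$ by their residues modulo $p$, we get
\begin{equation}\label{split}
p\,W(f,g)(z)=\sum_{a_1,a_2=0}^{p-1}z^{a_1+a_2}\,W(T_{a_1}f,T_{a_2}g)(z^p).
\end{equation}

\begin{propo}\label{wr}
Let $I$ be an ideal of $\cK$, let $b\mapsto b'$ be a map from a set to itself, and let $(L_b)$ be a family of $\cK$-modules of sequences indexed by this set. Assume that, for every $b$,
\begin{itemize}
\item[$(a)$] $f(0)\in\cK+I\eps$ for all $f\in L_b$;
\item[$(b)$] there is $w\in L_{b'}$ such that $T_aL_b\subset\cK w+pL_{b'}$ for all $a$.
\end{itemize}
Then $W(f,g)$ has its coefficients in $I$, for every $b$ and all $f,g\in L_b$.
\end{propo}

\begin{proof}
We treat the coefficient of $z^N$ by induction on $N$, for all $b$, $f$ and $g$ at once. The case $N=0$ follows from $(a)$. By $(b)$, we can write $T_{a_1}f=k_1w+p\tilde f$ and $T_{a_2}g=k_2w+p\tilde g$, with $k_1,k_2\in\cK$ and $\tilde f,\tilde g\in L_{b'}$. Since $W(w,w)=0$,
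$$
W(T_{a_1}f,T_{a_2}g)=p\big(W(k_1w,\tilde g)+W(\tilde f,k_2w+p\tilde g)\big).
$$
Dividing \eqref{split} by $p$, we express $W(f,g)$ as a sum of series $z^iW(f^\ast,g^\ast)(z^p)$ with $i\geq 0$ and $f^\ast,g^\ast\in L_{b'}$. For $N\geq 1$, the coefficient of $z^N$ in $W(f,g)$ is therefore a sum of coefficients of such Wronskians in degrees at most $N/p<N$.
\end{proof}

\section{Proof of Theorem \ref{cong}}\label{secCong}

\subsection{Reduction to Wronskians}

We put $\mu:=-\lfloor\lambda/(p-1)\rfloor$ if $\bb\in\Z^r$ and $p\mid d$, and $\mu:=1$ otherwise. In the former situation $\lambda\leq -1$, so that $\mu\geq 1$ always. We take $\cK:=\cA$ if $\eta>0$, or if $\bb\in\Z^r$ and $p\mid d$; we take $\cK:=\cA^\ast$ otherwise. Theorem \ref{cong} says that the left-hand side of \eqref{defR} has its coefficients in $p^\mu\cK$.

By Lemma \ref{size}, the series $t\mapsto F_t(C'z)F_{t'}(C'z^p)$ lies in $1+z\cA[[z]]$, so it is a unit of $\cK[[z]]$. By \eqref{gen}, its product with the left-hand side of \eqref{defR} is
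\begin{equation}\label{Phi}
\Phi:=F_t(C'z)G_{t'}(C'z^p)-pG_t(C'z)F_{t'}(C'z^p)=\sum_{a=0}^{p-1}z^a\,W(T_aP_{b,0},P_{b',0})(z^p).
\end{equation}
Our task is thus to show that $\Phi\in p^\mu\cK[[z]]$.

Let $\cR$ be the ring of the sequences $\phi$ with values in $\cK[\eps]$ such that
$$
\phi_0(n+p^\ell)\equiv\phi_0(n)\bmod p^\ell\cK\qquad(n,\ell\in\N).
$$
The subring $\cK+p\cR$ consists of those $\phi\in\cR$ for which these congruences hold modulo $p^{\ell+1}\cK$ and $\phi_1$ takes its values in $p\cK$: for such a $\phi$, the case $\ell=0$ shows that $\phi-\phi_0(0)$ is divisible by $p$, and the quotient lies in $\cR$. In particular,
\begin{equation}\label{TR}
T_a\cR\subset\cK+p\cR.
\end{equation}
The action of $T_a$ on our hypergeometric sequences is as follows.

\begin{Lemma}\label{frob}
Assume that $\eta=0$. Let $x\in[0,1)$ and $a\in\{0,\dots,p-1\}$, and put $x':=(a+x)/p$ and $\delta:=\sum_{\gamma\in\Z_p}\sg\,\#X_{b'}(\gamma,x')$. Then
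$$
T_aP_{b,x}=c^ap^\delta E\,P_{b',x'},
$$
where the sequence $E$ takes its values in $\cA^\times+p\cA\eps$ and satisfies
\begin{equation}\label{Elip}
E_0(n+p^\ell)/E_0(n)\in\pm 1+p^{\ell+1}\cA^\ast\qquad(n,\ell\in\N).
\end{equation}
The sign is $+$, unless $p^\ell=2$ and $\mathfrak{m}$ is odd.
\end{Lemma}

We first deduce Theorem \ref{cong} from this lemma, which is proved in Section \ref{prooffrob}.

\subsection{Application of Proposition \ref{wr}}

There are three cases. The first one covers, among others, all the primes that do not divide $d$.

\medskip

$\bullet$ Case 1: $\eta=0$, and $\bb\notin\Z^r$ or $p\nmid d$.

\medskip

Here $\cK=\cA^\ast$ and $\mu=1$. If $p=2$, then $\mathfrak{m}$ is even, for otherwise we would have $p\mid d$, $\bb\notin\Z^r$ and $\eta=\iota=1$. Hence $E\in\cK+p\cR$ in Lemma \ref{frob}. We put
$$
\widetilde P_{b,x}:=p^{\lfloor h_b(x)\rfloor}P_{b,x}\quad\text{and}\quad L_b:=\sum_{x\in[0,1)}\cR\,\widetilde P_{b,x},
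$$
so that $P_{b,0}=\widetilde P_{b,0}\in L_b$. By Lemma \ref{size}, $V_b(n+x)-h_b(x)$ is an integer, and the $\eps$-free part of $\widetilde P_{b,x}(n)$ has valuation $\lfloor V_b(n+x)\rfloor$. For $n=0$, the same lemma has $j=0$ and gives $k\leq\lfloor V_b(x)\rfloor$, whence $\widetilde P_{b,x}(0)\in\cA[\eps]$. Condition $(a)$ of Proposition \ref{wr} therefore holds with $I=\cK$.

By Lemma \ref{frob}, $T_a\widetilde P_{b,x}$ is the product of $E\widetilde P_{b',x'}$ by a nonzero rational number. Evaluating at $n=0$ and using \eqref{Vrec}, we see that the valuation of this number is
$$
e:=\lfloor V_b(px')\rfloor-\lfloor V_{b'}(x')\rfloor\geq\lfloor\overline{\Delta}_{b'}(x')\rfloor\geq 0.
$$
Together with \eqref{TR}, this yields
$$
T_a\big(\cR\widetilde P_{b,x}\big)\subset p^e(\cK+p\cR)\widetilde P_{b',x'}.
$$
If $X_{b'}(\gamma,x')$ is nonempty for some $\gamma\in\Z_p$, then $e\geq 1$ by \eqref{H}. If not, then $P_{b',x'}=P_{b',0}$, so $\widetilde P_{b',x'}$ is $P_{b',0}$ times a power of $p$; this power equals $\widetilde P_{b',x'}(0)$ and thus lies in $\Z_p$. In either event we obtain
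\begin{equation}\label{rank}
T_aL_b\subset\cK P_{b',0}+pL_{b'},
\end{equation}
which is Condition $(b)$. By Proposition \ref{wr}, the Wronskian of two elements of $L_{b'}$ lies in $\cK[[z]]$. Using \eqref{rank} once more, together with $W(P_{b',0},P_{b',0})=0$, we conclude that each term of the sum in \eqref{Phi} lies in $p\cK[[z]]$.

\medskip

$\bullet$ Case 2: $\eta=0$, $\bb\in\Z^r$ and $p\mid d$.

\medskip

Here $\cK=\cA$ and $v_p(c)=\mu$. We apply Lemma \ref{frob} with $x=0$. As $p\cA^\ast\subset\cA$ and $-1\equiv 1\bmod 2$, we have $E\in\cR$. The sets $X_{b'}(\beta_j,x')$ are empty, so $p^\delta P_{b',x'}(n)/P_{b',0}(n)$ is a product of $\delta$ factors $p(u+n+\eps)$ with $u\in\Z_p$. Consequently,
\begin{equation}\label{psi}
T_aP_{b,0}=p^{\mu a}\psi^{(a)}P_{b',0},
\end{equation}
where $\psi^{(a)}\in\cR$ takes its values in $\cA+p\cA\eps$, and $\psi^{(0)}(0)=1$. Consider the ring $\cS$ and the modules $L_b$ given by
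$$
\cS:=\{\phi\in\cR:\phi_1(0)\in p^\mu\cA\}\quad\text{and}\quad L_b:=\cS P_{b,0}.
$$
Condition $(a)$ holds with $I=p^\mu\cA$. The sequence $w:=\psi^{(0)}P_{b',0}$ lies in $L_{b'}$. By \eqref{TR} and the definition of $T_0$, we have $T_0\cS\subset\cA+p\cS$, whence $T_0L_b\subset\cA w+pL_{b'}$. For $a\geq 1$ and $\phi\in\cS$, the element $\psi^{(a)}T_a\phi$ of $\cR$ takes its values in $\cA+p\cA\eps$, so its product by $p^{\mu a-1}$ lies in $\cS$. By \eqref{psi}, this gives $T_aL_b\subset pL_{b'}$. Hence Condition $(b)$ holds as well. Since $T_aP_{b,0}$ and $P_{b',0}$ both belong to $L_{b'}$, Proposition \ref{wr} shows that each term of the sum in \eqref{Phi} lies in $p^\mu\cA[[z]]$.

\medskip

$\bullet$ Case 3: $\eta>0$.

\medskip

Here $\cK=\cA$ and $p\mid d$, and no cancellation is needed. Apply Lemma \ref{size} with $x=0$ and $n\geq 1$. From $\eta\geq\frac{1}{p-1}$ and $n\geq p^j$, we get $\eta(n-1)\geq j$. The integer $m-k$ thus satisfies
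$$
m-k\geq\eta n-j\geq\eta>0,
$$
and, if $\bb\in\Z^r$, the sharper bound $m-k\geq\eta-\frac{\lambda}{p-1}=\mu$. So $t\mapsto G_t(C'z)$ lies in $p^\mu\cA[[z]]$ for every $b$, and the same is true of $\Phi$.

\medskip

This proves Theorem \ref{cong}, subject to Lemma \ref{frob}.

\subsection{Proof of Lemma \ref{frob}}\label{prooffrob}

We have $pn+a+x=p(n+x')$. For $\gamma\in\Z_p$, by \eqref{mult}, the factors $u+p\eps$ of $(T_aP_{b,x})(n)$ with $u\in p\Z_p$ are the $p(u'+\eps)$ with $u'\in X_{b'}(\gamma,n+x')$. There are $n+\#X_{b'}(\gamma,x')$ of them. The required factorization therefore holds with
\begin{multline*}
E(n)=(c^{p-1}p^\lambda)^n\prod_{\gamma\in\Z_p}\ \prod_{u\in X_b(\gamma,pn+px')\cap\Z_p^\times}(u+p\eps)^{\sg}\\
\times\prod_{\gamma\notin\Z_p}\left(\frac{\prod_{k=0}^{pn+a-1}\big(\kappa_{b,\gamma}+d(\gamma)(k+p\eps)\big)}{\prod_{k=0}^{n-1}\big(\kappa_{b',\gamma}+d(\gamma)(k+\eps)\big)}\right)^{\sg}.
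\end{multline*}
Since $\eta=0$, the number $c^{p-1}p^\lambda$ is the $(p-1)$-th power of a $p$-adic unit. So all the factors of $E(n)$ lie in $\cA^\times+p\cA\eps$. Moreover $E_0(n+1)/E_0(n)=\rho(n)$, where
$$
\rho(Z):=c^{p-1}p^\lambda\prod_{\gamma\in\Z_p}\prod_u(u+pZ)^{\sg}\prod_{\gamma\notin\Z_p}\left(\frac{\prod_{k=a}^{a+p-1}\big(\kappa_{b,\gamma}+d(\gamma)(k+pZ)\big)}{\kappa_{b',\gamma}+d(\gamma)Z}\right)^{\sg}
$$
and $u$ runs through the $p-1$ units of $\Z_p$ in $(b\gamma+\Z)\cap(px',px'+p]$. By Lemma \ref{alg}$(2)$ and the theorems of Fermat and Wilson, the values of $\rho(0)\in\cA$ are congruent to $(-1)^\lambda$ modulo $p$, hence to $1$ because $p-1\mid\lambda$. Thus $\rho(0)\in 1+p\cA^\ast$. Dividing each linear factor by its constant term, we can write
$$
\rho(Z)=\rho(0)\prod_i(1+p\omega_iZ)^{\pm 1},\qquad\omega_i\in\cA.
$$

Let $\cB$ be the ring obtained from $\cA^\ast[Z]$ by inverting the elements of $1+p\cA^\ast[Z]$. For $g\in\cB$ and $k\in\Z$, we have $g(k)\in\cA^\ast$ and $g(Z+k)\equiv g(Z)\bmod k\cB$. To obtain \eqref{Elip}, it suffices to show that, with the same sign,
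\begin{equation}\label{rho}
\rho_\ell(Z):=\prod_{k=0}^{p^\ell-1}\rho(Z+k)\in\pm 1+p^{\ell+1}\cB.
\end{equation}
This is clear for $\ell=0$. With $\omega:=\sum_i\pm\omega_i$, we have $\rho(Z)\equiv\rho(0)(1+p\omega Z)\bmod p^2\cB$, so
$$
\rho_1(Z)\equiv\rho(0)^p\Big(1+p\omega\sum_{k=0}^{p-1}(Z+k)\Big)\equiv 1+p\binom{p}{2}\omega\mod p^2\cB.
$$
For odd $p$, this is \eqref{rho} with $\ell=1$. Let $p=2$. Each parameter with $4\nmid d(\gamma)$ contributes exactly one $\omega_i$ in $\cA^\times\subset 1+2\cA^\ast$, namely $1/u$ or $d(\gamma)/(2\kappa_{b',\gamma})$, and all the other $\omega_i$ lie in $2\cA$. Hence $\omega\equiv 2r-\mathfrak{m}\bmod 2\cA^\ast$ and $\rho_1\equiv(-1)^{\mathfrak{m}}\bmod 4\cB$, as required. Finally, if \eqref{rho} holds for some $\ell\geq 1$, then
$$
\rho_{\ell+1}(Z)=\prod_{k=0}^{p-1}\rho_\ell(Z+kp^\ell)\equiv\rho_\ell(Z)^p\equiv 1\mod p^{\ell+2}\cB,
$$
because the sign $-$ can only occur when $p=2$. The proofs of Lemma \ref{frob} and Theorem \ref{cong} are complete.\hfill$\square$

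\section{Proof of Assertion $(1)$ of Theorem \ref{crit}}\label{secPos}

From now on, $F$ is $N$-integral, and we assume neither $r=s$ nor $(H)$ unless we say so. We begin with a lemma that will serve again in Section \ref{secCrit}.

For $t\in\Omega$, let $\mathfrak{P}(t)$ be the set of the primes $p$ such that $pt\equiv 1\bmod d$. It is infinite by Dirichlet's theorem. For $p\in\mathfrak{P}(t)$, the numbers $k_\gamma:=p\fr{t\gamma}-\gamma$ are integers. When $p$ is large, we read off from this formula that
\begin{equation}\label{large}
0\leq k_\gamma\leq p-1,\qquad k_\gamma=p-1\Leftrightarrow\gamma=1,\qquad k_{\gamma_1}\leq k_{\gamma_2}\Leftrightarrow t\gamma_1\preceq t\gamma_2.
\end{equation}
In particular, the multiples of $p$ in $\gamma+\N$ are then the $\gamma+k_\gamma+pn=p(\fr{t\gamma}+n)$ with $n\in\N$.

\begin{Lemma}\label{jumps}
Let $t\in\Omega$ and $x\in\R$ be such that the family $\Gamma$ of the parameters with $t\gamma\preceq x$ is nonempty. For $y\geq 0$, put $\theta(y):=\sum_{\gamma\in\Gamma}\sg/(\fr{t\gamma}+y)$.
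\begin{enumerate}
\item For every large $p\in\mathfrak{P}(t)$, there is $k\in\{1,\dots,p\}$, with $k<p$ if $x\prec t$, such that $v_p(\cQ(k))=\xi(t,x)$ and $p\cH(k)\equiv\theta(0)\bmod p\Z_p$.
\item We have $\xi(t,x)\geq 0$, and $\theta(y)>0$ for all $y\geq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $k:=1+\max_{\gamma\in\Gamma}k_\gamma$. If $x\prec t$, then $1\notin\Gamma$, so $k<p$. By \eqref{large}, the product $(\gamma)_k$ has exactly one factor divisible by $p$, namely $p\fr{t\gamma}$, if $\gamma\in\Gamma$, and none otherwise. As $\fr{t\gamma}\in\Z_p^\times$ for $p>d$, this proves $(1)$.

Since $F\in\Z_p[[z]]$ for large $p$, it follows that $\xi$ is nonnegative everywhere. Let $g_1<\dots<g_l$ be the distinct values of $\fr{t\gamma}$ on $\Gamma$, and let $M_i$ be the sum of the $\sg$ over the $\gamma\in\Gamma$ with $\fr{t\gamma}\leq g_i$. Each $M_i$ is a value of $\xi(t,\cdot)$, hence is nonnegative, and $M_1\neq 0$ by \eqref{irr}. Summation by parts gives
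$$
\theta(y)=\sum_{i=1}^{l-1}M_i\Big(\frac{1}{g_i+y}-\frac{1}{g_{i+1}+y}\Big)+\frac{M_l}{g_l+y}>0,
$$
which proves $(2)$.
\end{proof}

Choose for $x$ a negative integer of large absolute value, so that $\Gamma$ contains all the parameters. We get $r-s=\xi(t,x)\geq 0$. Moreover, $\theta$ is now the logarithmic derivative of the positive function $f(y):=\prod_\gamma(\fr{t\gamma}+y)^{\sg}$, which is therefore increasing. We have
$$
\cQ_t(n+1)=f(n)\cQ_t(n)\quad\text{and}\quad\cH_t(n+1)-\cH_t(n)=\theta(n)>0.
$$
Write $G_t/F_t=\sum_{k\geq 1}c_kz^k$. Comparing coefficients in $G_t=F_t\cdot(G_t/F_t)$ gives
$$
\cH_t(n)=\sum_{k=1}^n\frac{c_k}{f(n-1)\cdots f(n-k)}.
$$
Let $n\geq 0$, and assume that $c_1,\dots,c_n$ are positive. When $n$ is replaced by $n+1$, the $n$ terms of this sum decrease, while the whole sum increases. The new term must be positive, that is, $c_{n+1}>0$. Hence all the $c_k$ are positive, and so are the coefficients of $q_t(z)/z=\exp(G_t/F_t)$.\hfill$\square$

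\section{Proof of Assertion $(3)$ of Theorem \ref{crit}}\label{secRoot}

Let $p$ be a prime. Since $t\mapsto t'$ permutes $\Omega$, summing \eqref{defR} over $\Omega$ gives
$$
S(C'z^p)-pS(C'z)=p\sum_{k\geq 0}\sum_b\Big(\sum_{t\in\Omega_b}R_{k,b}(t)\Big)z^k.
$$
By Theorem \ref{cong}, the inner sums lie in $\Z_p$. If $p\mid d$, Theorem \ref{cong} and Lemma \ref{alg}$(3)$ show that their valuations are at least
\begin{itemize}
\item $\nu-2-\lfloor\lambda_p/(p-1)\rfloor$ if $\bb\in\Z^r$;
\item $\nu-1$ if $\bb\notin\Z^r$ and either $p-1\nmid\lambda_p$, or $p=2$ and $\mathfrak{m}$ is odd;
\item $\max(\nu-2,0)$ otherwise, because $pR_{k,b}\in\cA$.
\end{itemize}
In each case the bound is equal to $v_p(\mathfrak{n})$, while $v_p(\mathfrak{n})=0$ if $p\nmid d$. By Lemma \ref{DD}, the series $\exp\big(S(C'z)/\mathfrak{n}\big)$ lies in $\Z_p[[z]]$ for every $p$, hence in $\Z[[z]]$. As $\mathfrak{n}$ is a positive integer, the same holds for $\exp S(C'z)$.\hfill$\square$

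\section{Proof of Assertion $(2)$ of Theorem \ref{crit}}\label{secCrit}

Under $(iii)$, all the $G_t/F_t$ are equal to $G/F$, so $(ii)$ follows from Theorem \ref{cong} and Lemma~\ref{DD}. Under $(ii)$, we have $q(\zeta z)\in\Z[[z]]$ with $\zeta$ the numerator of $C'$, which gives $(i)$. In the rest of this section we assume $(i)$. Then $F$ and $q(z)/z$ belong to $1+z\Z_p[[z]]$ for all large primes $p$.

\subsection{Proof of $(H)$}

Let $t$ and $x$ be as in $(H)$, let $p\in\mathfrak{P}(t)$ be large, and let $k<p$ be given by Lemma \ref{jumps}. The coefficients of $G=F\log(q/z)$ in degrees less than $p$ lie in $\Z_p$, so $\cQ(k)\cH(k)\in\Z_p$. On the other hand, $\theta(0)$ is a nonzero rational number independent of $p$, so $v_p(\cH(k))=-1$. Hence $\xi(t,x)=v_p(\cQ(k))\geq 1$.

\subsection{Proof of $r=s$ and of $q=q_t$}

We saw in Section \ref{secPos} that $r\geq s$. Fix $t\in\Omega$ and $N\in\N$, and let $p\in\mathfrak{P}(t)$ be large. By Lemma \ref{DD}, the series $F(z)G(z^p)-pG(z)F(z^p)$ lies in $p\Z_p[[z]]$. Its coefficient of $z^{pN}$ gives
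\begin{equation}\label{pN}
\sum_{n=0}^N\cQ(pn)\cQ(N-n)\big(\cH(N-n)-p\cH(pn)\big)\in p\Z_p.
\end{equation}
The factors of $(\gamma)_{pn}$ divisible by $p$ are the $p(\fr{t\gamma}+k)$ with $0\leq k<n$. By Wilson's theorem, the product of the others is congruent to $(-1)^n$ modulo $p$. For $n\leq N$, the numbers $\cQ(n)$, $\cH(n)$, $\cQ_t(n)$ and $\cH_t(n)$ lie in $\Z_p$ since $p$ is large, and we obtain
$$
\cQ(pn)\equiv(-p)^{(r-s)n}\cQ_t(n)\quad\text{and}\quad p\cH(pn)\equiv\cH_t(n)\mod p\Z_p.
$$
We substitute this in \eqref{pN}, and use the fact that a rational number lying in $p\Z_p$ for infinitely many $p$ is zero.

If $r>s$, only the term $n=0$ survives, and we find that $\cH(N)=0$ for all $N$. This is impossible, as $\cH(N+1)-\cH(N)\sim(r-s)/N$. Thus $r=s$, and
$$
\sum_{n=0}^N\cQ_t(n)\cQ(N-n)\big(\cH(N-n)-\cH_t(n)\big)=0\qquad(N\in\N).
$$
In other words $F_tG=G_tF$, that is, $q=q_t$. This establishes $(iii)$.

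\subsection{Last step: the integer entries of $\bb$}

By \eqref{irr} and $r=s$, some parameter differs from $1$. We have $2\prec 1$, and $\gamma\preceq 2$ if and only if $\gamma\neq 1$. So $(H)$ gives $1\leq\xi(1,2)=-\sum_{\gamma=1}\sg$. Hence $1$ is an entry of $\bb$, no $\alpha_i$ is an integer, and $d\geq 2$.

\medskip

$\bullet$ Case 1: $r=1$. Then $\bb=(1)$, and the coefficient of $z$ in $G/F$ is $1-\alpha_1$. The equalities $q=q_1=q_{d-1}$ give $\alpha_1=\fr{\alpha_1}=\fr{-\alpha_1}$, so that $\alpha_1=1/2$.

\medskip

$\bullet$ Case 2: $r\geq 2$. We may assume that some $\beta_j$ is not an integer. Choose an irrational number $x$ between the two distinct points $\fr{\alpha_1}$ and $\fr{\beta_j}$ of $(0,1)$. A parameter $\gamma\notin\Z$ satisfies exactly one of the inequalities $\fr{\gamma}<x$ and $\fr{-\gamma}<1-x$, and an integer satisfies neither. Each of them is satisfied by $\alpha_1$ or by $\beta_j$. By $(H)$, the number of integer entries of $\bb$ is therefore
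$$
\sum_{\gamma\notin\Z}\sg=\xi(1,x)+\xi(d-1,1-x)\geq 2.
$$
The proof of Theorem \ref{crit} is complete.\hfill$\square$

\end{document}
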